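\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{{\bf x}}
\newcommand{\lang}{\langle}
\newcommand{\rang}{\rangle}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[The stable range and the unstable orbits of $p$-parts]{The stable range and the unstable orbits of $p$-parts of Weyl group multiple Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $p$-parts of Chinta and Gunnells are known to equal the stable polynomials of Brubaker, Bump, and Friedberg when the degree $n$ is large. For every root system and twisting parameter, we determine exactly when this happens, and in all remaining cases we find the exact order of magnitude of the difference. We then ask which Weyl group orbits carry the additional terms. If the twisting parameter is regular for the metaplectic affine Weyl group, we prove that an orbit meets the support if and only if it is strongly linked to the twisting parameter. This holds for every prime $p$, and an example shows that the statement fails without regularity.
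\end{abstract}

\subjclass[2020]{Primary 11F68; Secondary 20F55}
\keywords{Weyl group multiple Dirichlet series, stable case, strong linkage, folded galleries}
\maketitle

\section{Introduction}

A Weyl group multiple Dirichlet series is attached to a root system $\Phi$ of rank $r$, an integer $n\geq1$, and a global field containing the $2n$th roots of unity. It is a meromorphic function of $r$ variables whose functional equations are governed by the Weyl group $W$. Its coefficients are recovered, by twisted multiplicativity, from one polynomial $N(\x;\ell)=\sum a_\lambda\x^\lambda$ for each prime $p$ and each twisting parameter $\ell$. These polynomials, the $p$-parts, are also values of spherical Whittaker functions on metaplectic groups \cite{CO,Mc2}. We encode $\ell=(l_1,\dots,l_r)$ by the weight $\theta=\sum(l_i+1)\varpi_i$.

For large $n$, Brubaker, Bump, and Friedberg \cite{BBF1,BBF2} defined the $p$-part as a polynomial $N^{\st}(\x;\ell)=\sum a^{\st}_\lambda\x^\lambda$ with one product of Gauss sums at each point $\theta-w\theta$. Chinta and Gunnells \cite{CG} defined $N(\x;\ell)$ for all $n$ by averaging over $W$. Extending \cite{CFG}, Friedlander \cite[Theorems 3.2 and 4.1]{F} proved that the two constructions agree in the stable case. She also showed that $N(\x;\ell)$ is always supported on the orbits $O_\xi=\{\theta-w\xi:w\in W\}$, where $\xi$ runs over the dominant weights of the representation of highest weight $\theta$. Crystal descriptions beyond the stable case are given in \cite{BBF3,Mc1} for type $A$ and in \cite{FZ} for type $C$ and odd $n$. Cai \cite{Cai} compares them with $N^{\st}$.

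We sharpen both of Friedlander's theorems. Put $n(\alpha)=n/\gcd(n,\|\alpha\|^2)$. Theorem \ref{thm:stable}, which holds for all $\Phi$, $n$, $\ell$, and $p$, says that $N=N^{\st}$ if and only if $\lang\theta,\alpha\rang\leq n(\alpha)$ for all roots $\alpha$. In every other case it gives
\[
\max_\lambda\ \frac{|a_\lambda-a^{\st}_\lambda|}{|p|^{d(\lambda)}}\asymp|p|^{-\kappa/2}
\]
for an explicit integer $\kappa$, where $d$ is the height and the implied constants do not depend on $p$. For example, if $\Phi$ is simply laced with Coxeter number $h_\Phi$, $\ell=0$, and $2\leq n\leq h_\Phi-2$, then $\kappa=n$.

Our main result, Theorem \ref{thm:main}, locates the additional terms. Call $\theta$ \emph{$n$-regular} if $n(\alpha)\nmid\lang\theta,\alpha\rang$ for all $\alpha$. For such $\theta$, however far from the stable range, and for every $p$,
\[
O_\xi\text{ meets the support of }N(\x;\ell)\quad\Longleftrightarrow\quad\xi\uparrow\theta.
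\]
Here $\uparrow$ is the strong linkage order for the affine Weyl group of the root system $\{n(\alpha)\alpha\}$. The $n$-regular parameters have density at least $1-\sum_{\alpha>0}1/n(\alpha)$, although for small $n$ there may be none.

Without regularity, linkage is still necessary, and Theorem \ref{thm:sing} gives three partial converses. Example \ref{ex:fail} shows that the full converse can fail at a particular prime. We have not been able to decide whether it holds for every $\theta$ once $|p|$ is large.

Our tools come from several sources. We use the operators of Chinta, Gunnells, and Pusk\'as \cite{CGP}. The idea of scaling away the Gauss sums, which leaves an ordinary module for an affine Hecke algebra, appears in work of Sahi, Stokman, and Venkateswaran \cite{SSV} and of Buciumas and Patnaik \cite{BP}. The necessity of linkage is close to the triangularity and linkage statements in those papers. The module of alcoves is Lusztig's \cite{Lu}. Proposition \ref{prop:gal} is a variant of the folded gallery formulas of \cite{GL,Sc,Ram}; Saied \cite{Sa} gives a metaplectic version in type $A$. The principal new step is the existence result for galleries in Proposition \ref{prop:key}. It is a counterpart, for alcoves, of the convexity theorem for special vertices in an affine building \cite{Hi}.

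Section \ref{sec:prelims} fixes notation. Section \ref{sec:support} expands the $p$-parts over galleries and proves that linkage is necessary. Section \ref{sec:stable} compares $N$ with $N^{\st}$, and Section \ref{sec:unstable} contains the nonvanishing theorems.

\section{Preliminaries}\label{sec:prelims}

\subsection{Root systems}
Let $\Phi$ be irreducible and reduced, in a Euclidean space $V$ in which the short roots have length one. Put $\lang\mu,\alpha\rang=2(\mu,\alpha)/(\alpha,\alpha)$. We write $\alpha_i$, $\sigma_i$, $\varpi_i$ for the simple roots, simple reflections, and fundamental weights, and $\rho=\sum\varpi_i$. The root lattice is $\Lambda$, and $d(\sum k_i\alpha_i)=\sum k_i$. The length of $w\in W$ is $l(w)$, the longest element is $w_0$, and $\Phi(w)=\{\alpha>0:w\alpha<0\}$.

The set $R=\{n(\alpha)\alpha:\alpha\in\Phi\}$ is a rescaling of $\Phi$ or of its dual. Its simple roots are $\beta_i=n(\alpha_i)\alpha_i$, and we denote its root lattice by $\Lambda'$. For $\beta\in R^+$ and $k\in\Z$, let
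\[
H_{\beta,k}=\{\mu:\lang\mu,\beta\rang=k\},\qquad s_{\beta,k}\,\mu=\mu-(\lang\mu,\beta\rang-k)\beta.
\]
By a hyperplane we always mean one of the $H_{\beta,k}$. A point $\mu$ is \emph{below} it if $\lang\mu,\beta\rang<k$, and \emph{above} it if $\lang\mu,\beta\rang>k$. The reflections $s_{\beta,k}$ generate $W_a=\Lambda'\rtimes W$. \emph{Strong linkage} is the partial order $\uparrow$ on $V$ generated by $\mu\uparrow s_{\beta,k}\mu$ for $\mu$ below $H_{\beta,k}$; compare \cite[II.6]{J}.

Fix $\ell\in\Z_{\geq0}^r$ and $\theta=\sum(l_i+1)\varpi_i$. Since $\lang\theta,n(\alpha)\alpha\rang=\lang\theta,\alpha\rang/n(\alpha)$, the weight $\theta$ is $n$-regular exactly when it lies on no hyperplane. We call $\theta$ \emph{stable} if $\lang\theta,\beta\rang\leq1$ for all $\beta\in R^+$. Finally, put
\[
l_\theta(w)=\#\{\alpha\in\Phi(w):n(\alpha)\text{ divides }\lang\theta,\alpha\rang\}.
\]

\subsection{Alcoves}
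The alcoves are the components of the complement of the hyperplanes. Let $A_0$ be the alcove on which $0<\lang\mu,\beta\rang<1$ for all $\beta\in R^+$, and let $S$ be the set of reflections in its walls. For $C=gA_0$ with $g\in W_a$, and $s\in S$, put $Cs=gsA_0$. This alcove is adjacent to $C$, and $C\mapsto Cs$ commutes with the action of $W_a$.

Let $\leq$ be the order on alcoves generated by $C<s_{\beta,k}C$ for $C$ below $H_{\beta,k}$. Each generating step adds a positive multiple of $\beta$ to the barycenter, so $\leq$ is a partial order with finite intervals. It is invariant under translation by $\Lambda'$, and $C<C+\beta$ for $\beta\in R^+$. A minimal gallery from $A_0$ to a dominant alcove consists of dominant alcoves and is increasing.

Let $\tau_i\mu$ be the reflection of $\mu$ in the nearest hyperplane $H_{\beta_i,k}$ that has $\mu$ below it. The map $\tau_i$ is a bijection of $V$ commuting with translation by $\Lambda'$. For an alcove $C$, put $k_i(C)=\lceil\lang\mu,\beta_i\rang\rceil$, where $\mu\in C$. Then
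\[
\tau_iC=s_{\beta_i,k_i(C)}C>C,\qquad k_i(\tau_iC)=k_i(C)+1,\qquad \tau_i^2C=C+\beta_i.
\]
Let $\Gamma_i$ be the group generated by the $s_{\beta_i,k}$, $k\in\Z$. Since $\sigma_i$ permutes $R^+\setminus\{\beta_i\}$,
\begin{equation}\label{eq:sides}
\Gamma_i\text{ permutes the $H_{\beta,k}$ with $\beta\neq\beta_i$, and takes lower sides to lower sides.}
\end{equation}

We need two lifting properties. The first is standard, but we prove both.

\begin{lem}\label{lem:lift}
Let $C\leq D$ be alcoves.
\begin{enumerate}[(a)]
\item For $s\in S$ we have $\min(C,Cs)\leq\min(D,Ds)$ and $\max(C,Cs)\leq\max(D,Ds)$.
\item If $k_i(C)<k_i(D)$, then $\tau_iC\leq D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $D=s_{\beta,k}C$. If $H_{\beta,k}$ separates $C$ from $Cs$, then $D=Cs$ and the two pairs coincide. Otherwise $Cs<Ds$, and both inequalities follow.

(b) We induct on the size of the interval $[C,D]$. Put $k=k_i(C)$, and choose $C'=s_{\beta,k'}C$ with $C<C'\leq D$.

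Suppose that $k_i(C')\leq k$, so that $\beta\neq\beta_i$. Applying the induction hypothesis $j=k+1-k_i(C')$ times gives $\tau_i^jC'\leq D$. If $j=1$, then $\tau_iC<\tau_iC'$ by \eqref{eq:sides}. If $j\geq2$, then $\tau_iC<C+\beta_i<C'+\beta_i\leq\tau_i^jC'$.

Now suppose that $k_i(C')>k$. We show that $\tau_iC\leq C'$. If $\beta=\beta_i$, then $C'=\tau_i^jC$ with $j\geq1$, and this is clear. Otherwise $t=s_{\beta_i,k}$ and $s_{\beta,k'}$ generate a finite dihedral group. Let $E$ be the alcove in the orbit of $C$ under this group that lies above all its mirrors. The chamber containing $E$ determines Coxeter generators, and $t$ is one of them because $\beta_i$ is simple. If $y_1\leq y_2$ in the Bruhat order of this group, then $y_2E\leq y_1E$. Write $C=yE$ and $C'=y'E$. In the Bruhat order we have $y'<y$, $ty<y$, and $y'<ty'$. Hence $y'\leq ty$ by \cite[Proposition 2.2.7]{BB}, and $\tau_iC=tC\leq C'$.
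\end{proof}

\subsection{Gauss sums}
Put $u=|p|^{-1/2}$. The Gauss sum $g_t=g_t(1,p)$ depends only on $t$ modulo $n$. It equals $-1$ if $n\mid t$. Otherwise $|g_t|=|p|^{1/2}$ and $g_tg_{-t}=|p|$. Also $g_t(p^{k-1},p^k)=|p|^{k-1}g_{tk}$. Set $\omega_t=1$ if $n\mid t$, and $\omega_t=ug_t$ otherwise. Thus $|\omega_t|=1$ and $\omega_t\omega_{-t}=1$. For a weight $\mu$, the integer $2(\mu,\alpha)=\|\alpha\|^2\lang\mu,\alpha\rang$ is divisible by $n$ if and only if $n(\alpha)$ divides $\lang\mu,\alpha\rang$.

\begin{lem}\label{lem:G}
The formula $G(w\theta+\nu)=\prod_{\alpha\in\Phi(w)}\omega_{2(\theta,\alpha)}$, for $w\in W$ and $\nu\in\Lambda'$, defines a function on $W_a\theta$. It satisfies $G(\sigma_i\mu)=\omega_{2(\mu,\alpha_i)}G(\mu)$.
\end{lem}

\begin{proof}
For a weight $\mu$, put $G(w,\mu)=\prod_{\alpha\in\Phi(w)}\omega_{2(\mu,\alpha)}$. This depends only on $\mu$ modulo $\Lambda'$, since $2(\Lambda',\Phi)\subset n\Z$. The set $\Phi(\sigma_iw)$ arises from $\Phi(w)$ by adding $w^{-1}\alpha_i$ or removing $-w^{-1}\alpha_i$. Hence $G(\sigma_iw,\mu)=\omega_{2(w\mu,\alpha_i)}G(w,\mu)$, and so $G(vw,\mu)=G(v,w\mu)G(w,\mu)$.

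It remains to show that $G(y,\theta)=1$ if $y\theta\in\theta+\Lambda'$. The stabilizer of $\theta$ in $W_a$ is generated by reflections, so we may take $y=v^{-1}\sigma_iv$ with $\lang v\theta,\beta_i\rang\in\Z$. Then $G(v,\theta)G(y,\theta)=G(\sigma_iv,\theta)=G(v,\theta)$.
\end{proof}

\subsection{Construction of $p$-parts}
Write $e^{-\lambda}=|p|^{d(\lambda)}\x^\lambda$ for $\lambda\in\Lambda$, and multiply all rational functions by the symbol $e^\theta$. Fix $i$ and put $X=e^{-\beta_i}$. For $\mu\in\theta+\Lambda$ and $a=\lang\mu,\beta_i\rang$, the Chinta--Gunnells action, as given in \cite[Section 2.3]{F}, reads
\[
e^\mu|\sigma_i=\frac{(1-u^2)X^{\lfloor a\rfloor}e^\mu-g^*X^{-1}(1-X)e^{\sigma_i\mu}}{1-u^2X}.
\]
Here $g^*=-1$ if $a\in\Z$, and $g^*=u\,\omega_{2(\mu,\alpha_i)}$ otherwise. The action extends to fractions by the rule $(\varphi f)|\sigma_i=\sigma_i(\varphi)(f|\sigma_i)$ for $\varphi\in\C(\Lambda')$. The $p$-part is defined by
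\begin{equation}\label{eq:def}
e^\theta N(\x;\ell)=\prod_{\beta\in R^+}\frac{1-u^2e^{-\beta}}{1-e^{-\beta}}\ \sum_{w\in W}(-1)^{l(w)}\Big(\prod_{\alpha\in\Phi(w)}e^{-n(\alpha)\alpha}\Big)(e^\theta|w).
\end{equation}
Let
\[
\cT_if=\frac{1-u^2X}{1-X}\big(f-X(f|\sigma_i)\big)-f,
\]
and let $\cT_w$ be the product of these operators along a reduced word for $w$. By \cite[Theorems 3 and 4]{CGP}, which are identities in the twisted group algebra $\C(\Lambda')\rtimes W$, the right side of \eqref{eq:def} equals $\sum_w\cT_we^\theta$.

For $\mu\in W_a\theta$, put $[\mu]=G(\mu)e^\mu$. By Lemma \ref{lem:G} and substitution, $\cT_i$ acts on these elements as
\begin{equation}\label{eq:T}
T_i[\mu]=(1-u^2)\frac{X-X^{\lceil a\rceil}}{1-X}[\mu]+\epsilon(a)[\sigma_i\mu],\qquad
\epsilon(a)=\begin{cases}u&a\notin\Z,\\-u^2&a\in\Z,\end{cases}
\end{equation}
where $a=\lang\mu,\beta_i\rang$ and $X[\mu]=[\mu-\beta_i]$.

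We use \eqref{eq:T} to define $T_i$ on the free $\Z[u^{\pm1}]$-module with basis $\{[\mu]:\mu\in V\}$, regarding $u$ as a variable when convenient. We define $T_w$ by fixing a reduced word for each $w$. If $\sum_wT_w[\theta]=\sum_\mu c_\mu[\mu]$, then
\begin{equation}\label{eq:ac}
a_{\theta-\mu}=|p|^{d(\theta-\mu)}G(\mu)\,c_\mu\qquad(\mu\in W_a\theta),
\end{equation}
and all other coefficients of $N(\x;\ell)$ vanish.

\section{The support of $N(\x;\ell)$}\label{sec:support}

\subsection{A sum over galleries}
For an alcove $C$, let $[C]$ be the basis vector of its barycenter. Put $z=u^{-1}-u$, and for $s\in S$ define
\[
M_s[C]=\begin{cases}[Cs]&\text{if }C<Cs,\\ [Cs]+z[C]&\text{if }Cs<C.\end{cases}
\]
Then $M_s^2=1+zM_s$. The closure of $C$ contains exactly one point $\mu_C$ of $W_a\theta$. Let $h(C)$ be the number of hyperplanes through $\mu_C$ that have $C$ above them, and define $\pi[C]=(-u)^{h(C)}[\mu_C]$.

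\begin{lem}\label{lem:comm}
On the span of the $[C]$ we have $M_sT_i=T_iM_s$ and $\pi T_i=T_i\pi$.
\end{lem}

\begin{proof}
Let $H_{\beta,k}$ separate $C$ from $Cs$. If $\beta\neq\beta_i$, then $k_i(C)=k_i(Cs)$. So $T_i$ acts on $[C]$ and $[Cs]$ by the same combination of elements of $\Gamma_i$, and \eqref{eq:sides} gives the first identity.

Let $\beta=\beta_i$, and label the pair so that $C<Cs$. Then $k_i(C)=k$, $\sigma_iCs<\sigma_iC$, and $[\sigma_iC]=X^k[Cs]$. Since $uz=1-u^2$,
\[
M_sT_i[C]=(1-u^2)\frac{X-X^k}{1-X}[Cs]+u[\sigma_iCs]+(1-u^2)X^k[Cs]=T_i[Cs].
\]
Thus the identity holds on $[C]$. By the quadratic relation it also holds on $[Cs]=M_s[C]$.

For the second identity, put $a=\lang\mu_C,\beta_i\rang$, and note that $h$ is invariant under $\Lambda'$. If $a\notin\Z$, then $k_i(C)=\lceil a\rceil$ and $h(\sigma_iC)=h(C)$. If $a\in\Z$ and $C$ is below $H_{\beta_i,a}$, then $k_i(C)=a$ and $h(\sigma_iC)=h(C)+1$. In both cases the identity is immediate from \eqref{eq:T}. If $a\in\Z$ and $C$ is above $H_{\beta_i,a}$, then $k_i(C)=a+1$ and $h(\sigma_iC)=h(C)-1$. The identity then reduces to $(1-u^2)X^a[\mu_C]-[\sigma_i\mu_C]=-u^2[\sigma_i\mu_C]$, which is true.
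\end{proof}

For a dominant alcove $A$, put $N_A=\sum_wT_w[A]=\sum_Cc_A(C)[C]$. If $l(\sigma_iw)>l(w)$, then $k_i(wA_0)=1$, and so $T_i[wA_0]=u[\sigma_iwA_0]$. Therefore $T_w[A_0]=u^{l(w)}[wA_0]$. If $As<A$ are dominant, Lemma \ref{lem:comm} gives $N_A=M_sN_{As}$, that is,
\begin{equation}\label{eq:step}
c_A(C)=\begin{cases}c_{As}(Cs)&\text{if }C<Cs,\\ c_{As}(Cs)+z\,c_{As}(C)&\text{if }Cs<C.\end{cases}
\end{equation}
In particular, $c_A(C)\geq0$ when $0<u<1$.

Fix a minimal gallery $A_0,A_1,\dots,A_m=A$, with $A_j=A_{j-1}s_j$. A \emph{gallery of type $A$} is a sequence $C_0,\dots,C_m$ with $C_0=vA_0$ for some $v\in W$, and $C_j\in\{C_{j-1},C_{j-1}s_j\}$. Step $j$ is a \emph{fold} if $C_j=C_{j-1}$. The gallery is \emph{positive} if $C_js_j<C_j$ at every fold.

Let $A_\theta$ be the dominant alcove containing $(1-\delta)\theta$ for small $\delta>0$. It lies below every hyperplane through $\theta$, so $\pi[A_\theta]=[\theta]$. The hyperplanes separating it from $A_0$ are the $H_{\beta,k}$ with $0<k<\lang\theta,\beta\rang$.

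\begin{prop}\label{prop:gal}
We have
\begin{equation}\label{eq:gal}
c_\mu=\sum u^{l(v)}z^f(-u)^{h(C_m)}.
\end{equation}
The sum is over the positive galleries of type $A_\theta$ with $\mu_{C_m}=\mu$, where $C_0=vA_0$ and $f$ is the number of folds. The terms with a given $v$ add up to the coefficient of $[\mu]$ in $T_v[\theta]$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:comm}, $T_v[\theta]=\pi T_v[A_\theta]=u^{l(v)}\pi M_{s_m}\cdots M_{s_1}[vA_0]$. Now expand the product.
\end{proof}

\subsection{A recurrence relation}
For the $c_\mu$, the next lemma is \cite[Theorem 3.1]{F} in our normalization. We also need it for alcoves.

\begin{lem}\label{lem:rec}
Let $F=\sum b_\mu[\mu]$ be either $\sum c_\mu[\mu]$ or one of the $N_A$. For $\mu\in V$ and $\epsilon=\epsilon(\lang\mu,\beta_i\rang)$, we have
\[
b_{\sigma_i\mu}-\epsilon\,b_\mu=b_{\tau_i\mu}-\epsilon\,b_{\sigma_i\tau_i\mu}.
\]
\end{lem}

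\begin{proof}
If $l(\sigma_iw)>l(w)$, then $T_i$ multiplies $[wA_0]+u[\sigma_iwA_0]$ by $u^2$. Hence $T_iN_{A_0}=u^2N_{A_0}$, and $T_iF=u^2F$ by Lemma \ref{lem:comm}.

Put $Y[\mu]=[\tau_i^{-1}\mu]$ and $\sigma[\mu]=[\sigma_i\mu]$. The basis vectors with $a=\lang\mu,\beta_i\rang\in\Z$ span a $T_i$-stable submodule, and so do those with $a\notin\Z$. On the first, $X=Y$ and $X^a[\mu]=\sigma[\mu]$, so
\[
(1-X)(T_i-u^2)=(Y-u^2)-(1-u^2Y)\sigma.
\]
On the second, $X=Y^2$ and $X^{\lceil a\rceil}[\mu]=Y\sigma[\mu]$, so
\[
(1-X)(T_i-u^2)=(Y-u)\big((Y+u)-(1+uY)\sigma\big).
\]
The operator $Y-u$ is injective, because $\tau_i$ has no finite orbits. So in both cases $(Y+\epsilon)-(1+\epsilon Y)\sigma$ kills the corresponding part of $F$. Take the coefficient of $[\mu]$.
\end{proof}

\subsection{Support of $p$-parts}

\begin{thm}\label{thm:link}
Let $\xi$ be a dominant weight. If $O_\xi$ meets the support of $N(\x;\ell)$, then $\xi\uparrow\theta$.
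\end{thm}

\begin{proof}
Every gallery of type $A$, positive or not, satisfies
\begin{equation}\label{eq:below}
wC_m\leq A\qquad\text{for all }w\in W.
\end{equation}
Indeed $wC_0\leq A_0$, and if $wC_{j-1}\leq A_{j-1}$, then $wC_j\leq A_j$ by Lemma \ref{lem:lift}(a). Moreover, $C\leq D$ implies $\mu_C\uparrow\mu_D$, as one sees on the generating relations. By Proposition \ref{prop:gal}, $c_\mu\neq0$ therefore implies $w\mu\uparrow\theta$ for all $w\in W$.
\end{proof}

\section{Stable coefficients}\label{sec:stable}

The polynomial $N^{\st}(\x;\ell)$ of \cite{BBF1,BBF2} makes sense for every $n$. Its nonzero coefficients are
\begin{equation}\label{eq:st}
\begin{split}
a^{\st}_{\theta-w\theta}&=\prod_{\alpha\in\Phi(w)}g_{\|\alpha\|^2}\big(p^{\lang\theta,\alpha\rang-1},p^{\lang\theta,\alpha\rang}\big)\\
&=|p|^{d(\theta-w\theta)}G(w\theta)\,u^{l(w)}(-u)^{l_\theta(w)}.
\end{split}
\end{equation}
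The second equality uses $d(\theta-w\theta)=\sum_{\alpha\in\Phi(w)}\lang\theta,\alpha\rang$. If $\theta$ is not stable, define
\[
\kappa=\min\{\,l(w)+l_\theta(w):\ w\in W,\ \lang w\theta,\alpha_i\rang>n(\alpha_i)\text{ for some }i\,\}.
\]
Let $m=\sum_{\beta\in R^+}(\lceil\lang\theta,\beta\rang\rceil-1)$, the length of a gallery of type $A_\theta$.

\begin{thm}\label{thm:stable}
For all $\Phi$, $n$, $\ell$, and $p$, we have $N(\x;\ell)=N^{\st}(\x;\ell)$ if and only if $\theta$ is stable. If $\theta$ is not stable, then
\[
(1-|p|^{-1/2})\,|p|^{-\kappa/2}\ \leq\ \max_\lambda\frac{|a_\lambda-a^{\st}_\lambda|}{|p|^{d(\lambda)}}\ \leq\ 2^m|W|\,|p|^{-\kappa/2}.
\]
\end{thm}

We first recover \cite[Theorem 4.1]{F} and exhibit some unstable terms.

\begin{lem}\label{lem:first}
\begin{enumerate}[(a)]
\item We have $c_{w\theta}=u^{l(w)}(-u)^{l_\theta(w)}$. The galleries in \eqref{eq:gal} with $\mu\in W\theta$ are exactly those without folds.
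\item Let $\beta\in R^+$ with $a=\lang\theta,\beta\rang>1$, and put $\eta_\beta=s_{\beta,\lceil a\rceil-1}\theta$. Then $\eta_\beta\notin W\theta$. If $w\beta=\beta_i$, then
\[
\max\big(|c_{w\eta_\beta}|,|c_{\sigma_iw\eta_\beta}|\big)\geq(1-u)\,u^{l(w)+l_\theta(w)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $A_\theta$ is below every hyperplane through $\theta$,
\begin{equation}\label{eq:h}
h(gA_\theta)=l_\theta(w)\qquad\text{if $g\in W_a$ has linear part $w$.}
\end{equation}
The gallery without folds that starts at $wA_0$ ends at $wA_\theta$, and it contributes the stated value. There are $m$ hyperplanes strictly separating $0$ from $w\theta$, and a gallery with a fold cannot cross them all.

(b) With $k=\lceil a\rceil-1$, we have $\|\eta_\beta\|^2=\|\theta\|^2-k(a-k)\|\beta\|^2<\|\theta\|^2$. Put $\mu=w\eta_\beta$ and $\epsilon=\epsilon(a)$. Then $\tau_i\mu=w\theta$, and $c_{\sigma_iw\theta}=\epsilon c_{w\theta}$ by (a). Lemma \ref{lem:rec} gives $c_{\sigma_i\mu}-\epsilon c_\mu=(1-\epsilon^2)c_{w\theta}$. So the maximum is at least $(1-|\epsilon|)|c_{w\theta}|$, and $|\epsilon|\leq u$.
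\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
By \eqref{eq:ac}, \eqref{eq:st}, and Lemma \ref{lem:first}(a), the difference $N-N^{\st}$ is the contribution of the galleries with a fold. If $\theta$ is stable, then $m=0$ and there are none. Otherwise, the maximum in the theorem is $\max_{\mu\notin W\theta}|c_\mu|$. Lemma \ref{lem:first}(b) gives the lower bound, and in particular $N\neq N^{\st}$.

There are at most $2^m|W|$ galleries, and each term of \eqref{eq:gal} has absolute value $u^{l(v)-f+h(C_m)}(1-u^2)^f$. For the upper bound, it suffices to show that $l(v)-f+h(C_m)\geq\kappa$ when $f\geq1$.

Write $C_j=y_jA_j$ with $y_j\in W_a$, and let $v_j$ be the linear part of $y_j$, so that $v_0=v$. If step $j$ is not a fold, then $v_j=v_{j-1}$. Suppose it is a fold, and let $H_{\beta,k}$ separate $A_{j-1}$ from $A_j$. Then $\lang\theta,\beta\rang>k\geq1$ and $v_j=v_{j-1}s_{\beta,0}$. Positivity means that $v_{j-1}\beta<0$, so $l(v_j)<l(v_{j-1})$.

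Take $j$ to be the last fold. Then $l(v)-f\geq l(v_{j-1})-1$. Since $v_{j-1}\beta<0$, there is a factorization $v_{j-1}=w_1\sigma_iw_2$, in which lengths add, with $w_2\beta=\beta_i$. It follows that $v_m=w_1w_2$ and $\lang w_2\theta,\beta_i\rang>1$. Left multiplication by a simple reflection changes $l_\theta$ by at most one. Using \eqref{eq:h}, we get
\[
l(v)-f+h(C_m)\geq l(w_2)+l(w_1)+l_\theta(w_1w_2)\geq l(w_2)+l_\theta(w_2)\geq\kappa.\qedhere
\]
\end{proof}

\begin{cor}
Let $\Phi$ be simply laced and $\ell=0$. Then $N=N^{\st}$ if and only if $n\geq h_\Phi-1$. If $2\leq n\leq h_\Phi-2$, then $\kappa=n$.
\end{cor}

\begin{proof}
Here $\lang\theta,\alpha\rang=d(\alpha)$, whose largest value is $h_\Phi-1$. A simple reflection raises the height of a positive root by at most one. So $d(w^{-1}\alpha_i)>n$ forces $l(w)\geq n$, and $\kappa\geq n$.

Conversely, take a root of height $n+1$. Some $w'$ of length $n-2$ carries it to a root $\alpha_a+\alpha_b+\alpha_c$ of height three, which we label so that $(\alpha_a,\alpha_c)=0$. Then $w=\sigma_a\sigma_cw'$ carries it to $\alpha_b$, and $l(w)=n$. We have $\Phi(w)=\Phi(\sigma_aw')\cup\Phi(\sigma_cw')$. Both $\sigma_aw'$ and $\sigma_cw'$ have length $n-1$, so all roots in $\Phi(w)$ have height less than $n$. Hence $l_\theta(w)=0$.
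\end{proof}

\section{Unstable coefficients}\label{sec:unstable}

\subsection{Regular twisting parameters}

\begin{thm}\label{thm:main}
Let $\theta$ be $n$-regular and let $p$ be arbitrary. For a dominant weight $\xi$, the orbit $O_\xi$ meets the support of $N(\x;\ell)$ if and only if $\xi\uparrow\theta$. Moreover, the support does not depend on $p$.
\end{thm}

For example, take $\Phi=A_2$, $n=3$, and $\ell=(1,1)$. The bound of \cite{F} allows five orbits, and only those of $2\rho$ and $\rho$ are linked to $\theta=2\rho$. Just three of the six points of $O_\rho$ lie in the support; see \cite[Figure 1]{F}. So the proof has to find the right point in each orbit. We do this by induction along a gallery, keeping track of the chamber that contains the point.

For $\gamma\in R^+$, let $U(\gamma)$ be the set of $\nu\in\Lambda'$ with the following property: $Cs\leq C+\nu$ whenever $C<Cs$ are adjacent alcoves separated by some $H_{\gamma,k}$.

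\begin{lem}\label{lem:U}
\begin{enumerate}[(a)]
\item We have $\gamma\in U(\gamma)$ and $U(\gamma)+\beta_i\subset U(\gamma)$ for all $i$. Every $\nu\in U(\gamma)$ is a nonnegative combination of simple roots, and it involves every simple root that occurs in $\gamma$.
\item If $\gamma\neq\beta_i$, $\nu\in U(\gamma)$, and $\lang\nu,\beta_i\rang\geq0$, then $\nu\in U(\sigma_i\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $C<Cs$ be separated by $H_{\gamma,k}$. Then $Cs<s_{\gamma,k+1}(Cs)=C+\gamma$, and $C+\nu<C+\nu+\beta_i$. The barycenters of $Cs$ and $C$ differ by $c\gamma$ for some $c>0$. So $Cs\leq C+\nu$ implies that $\nu-c\gamma$ is a nonnegative combination of simple roots.

(b) Let $C<Cs$ be separated by a hyperplane orthogonal to $\sigma_i\gamma$. Then $k_i(C)=k_i(Cs)=k$, say. Put $g=s_{\beta_i,k-1}$. By \eqref{eq:sides} we have $gC<gCs$, and these two alcoves are separated by a hyperplane orthogonal to $\gamma$. Hence $gCs\leq gC+\nu<C+\nu$. Also
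\[
k_i(gCs)=k-1<k+\lang\nu,\beta_i\rang=k_i(C+\nu).
\]
Lemma \ref{lem:lift}(b) now gives $Cs=\tau_i(gCs)\leq C+\nu$.
\end{proof}

Call $\gamma\in R^+$ \emph{free} for a pair of alcoves $(B,A)$ if $B+\nu\leq A$ for some $\nu\in U(\gamma)$. For $x\in W$, put $\Psi(x)=\{\gamma\in R^+:x\gamma>0\}$.

\begin{prop}\label{prop:key}
Let $0<u<1$, and let $B\leq A$ be dominant alcoves. There is an $x\in W$ such that $c_A(xB)>0$ and every root in $\Psi(x)$ is free for $(B,A)$.
\end{prop}

\begin{proof}
We induct on the gallery distance from $A_0$ to $A$. If $A=A_0$, then $B=A_0$, and we take $x=w_0$. Otherwise choose $s\in S$ such that $A'=As<A$ is dominant. Lemma \ref{lem:lift}(a) shows that
\begin{equation}\label{eq:Z}
C\leq A\quad\Longrightarrow\quad Cs\leq A\ \text{ and }\ \min(C,Cs)\leq A'.
\end{equation}
A root that is free for $(B,A')$ is also free for $(B,A)$. There are three cases.

\smallskip
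\emph{Case 1: $Bs$ is dominant and $Bs\leq A'$.} Take the element $x$ provided for $(Bs,A')$. By \eqref{eq:step}, $c_A(xB)\geq c_{A'}(xBs)>0$. If $Bs+\nu\leq A'$, then $B+\nu\leq A$ by \eqref{eq:Z}. So the roots in $\Psi(x)$ are free for $(B,A)$.

\smallskip
\emph{Case 2: $Bs$ is dominant and $Bs\not\leq A'$.} By \eqref{eq:Z}, $B<Bs$ and $B\leq A'$. Take the element $x$ provided for $(B,A')$, and let $H_{\gamma,k}$ separate $B$ from $Bs$. If $\gamma$ were free for $(B,A')$, we would have $Bs\leq B+\nu\leq A'$ for some $\nu$. So $\gamma$ is not free, and $x\gamma<0$. This means that $xBs<xB$, and \eqref{eq:step} gives $c_A(xB)\geq z\,c_{A'}(xB)>0$.

\smallskip
\emph{Case 3: $Bs$ is not dominant.} Then $Bs=\sigma_iB<B$ and $k_i(B)=1$ for some $i$. By \eqref{eq:Z} we have $Bs\leq A'$. Since $k_i(Bs)=0<k_i(A')$, Lemma \ref{lem:lift}(b) gives $B\leq A'$. Take the element $x$ provided for $(B,A')$. By \eqref{eq:step},
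\begin{equation}\label{eq:cross}
c_A(x\sigma_iB)\geq c_{A'}(xB)>0.
\end{equation}

Suppose that $\nu\in\Lambda'$, $B+\nu\leq A$, and $\lang\nu,\beta_i\rang<0$. Then $k_i(B+\nu)\leq0$, so Lemma \ref{lem:lift}(b) gives
\[
(B+\nu+\beta_i)s=\sigma_iB+\beta_i+\nu=\tau_i(B+\nu)\leq A.
\]
By \eqref{eq:Z}, it follows that $B+\nu+\beta_i\leq A$. Repeating this step and using Lemma \ref{lem:U}(a), we find for each $\gamma\in\Psi(x)$ an element $\nu_\gamma$ with
\[
\nu_\gamma\in U(\gamma),\qquad B+\nu_\gamma\leq A,\qquad\lang\nu_\gamma,\beta_i\rang\geq0.
\]

Assume first that $B+\beta_i\leq A$. Then $\beta_i$ is free for $(B,A)$. By Lemma \ref{lem:U}(b), so is $\sigma_i\gamma$ for each $\gamma\in\Psi(x)\setminus\{\beta_i\}$. These roots include all of $\Psi(x\sigma_i)$, so $x\sigma_i$ has the required properties by \eqref{eq:cross}.

Now assume that $B+\beta_i\not\leq A$. We finish by showing that $c_A(xB)>0$. No $\nu_\gamma$ involves $\beta_i$, for otherwise $B+\beta_i\leq B+\nu_\gamma\leq A$. Since $\lang\nu_\gamma,\beta_i\rang\geq0$, only simple roots orthogonal to $\beta_i$ occur in $\nu_\gamma$, and hence in $\gamma$. But $\Psi(x)$ is the inversion set of $w_0x$. So $w_0x$ is a product of simple reflections fixing $\beta_i$, and $x\beta_i=w_0\beta_i=-\beta_j$ for some $j$.

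Put $C=x\sigma_iB$. Then $\sigma_jC=xB$, $k_j(C)=1$, and
\[
\tau_jC=xB+\beta_j=x\sigma_i\big((B+\beta_i)s\big).
\]
By \eqref{eq:Z}, $(B+\beta_i)s\not\leq A$. Thus \eqref{eq:below} shows that no gallery of type $A$ ends at $\tau_jC$ or at $\sigma_j\tau_jC$, and so $c_A$ vanishes at both. Lemma \ref{lem:rec} and \eqref{eq:cross} give $c_A(xB)=u\,c_A(C)>0$.
\end{proof}

\begin{cor}\label{cor:exists}
Let $\theta$ be any twisting parameter, and let $\xi\uparrow\theta$ be dominant. There are a dominant alcove $B$ with $\mu_B=\xi$ and a positive gallery of type $A_\theta$ that ends in $WB$.
\end{cor}

\begin{proof}
Apply to $A_\theta$ the reflections in a strictly descending chain from $\theta$ to $\xi$. This gives an alcove $C\leq A_\theta$ with $\mu_C=\xi$. Let $B$ be maximal among such alcoves. If $k_i(B)\leq0$ for some $i$, then $k_i(B)=0$ and $\sigma_i\xi=\xi$, because $\xi$ is dominant. Lemma \ref{lem:lift}(b) then gives $B<\sigma_iB\leq A_\theta$, contradicting maximality. So $B$ is dominant, and Proposition \ref{prop:key} applies.
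\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\theta$ lies on no hyperplane, $h(C)=0$ for every $C$. So for $u=|p|^{-1/2}$, all terms of \eqref{eq:gal} are positive. Hence $c_\mu\neq0$ exactly when the sum is nonempty, and this condition does not involve $p$. Now combine Theorem \ref{thm:link} with Corollary \ref{cor:exists}.
\end{proof}

\subsection{Arbitrary twisting parameters}
When $\theta$ lies on a hyperplane, the terms of \eqref{eq:gal} can cancel. The following statements remain true. Part (c) concerns the summands $\cT_ve^\theta$ of the $p$-part, which are metaplectic Iwahori--Whittaker functions up to normalization \cite{PP}.

\begin{thm}\label{thm:sing}
Let $\Phi$, $n$, and $\ell$ be arbitrary, and let $\xi\uparrow\theta$ be dominant.
\begin{enumerate}[(a)]
\item Suppose that $\xi$ is maximal for $\uparrow$ among the dominant weights $\xi'\uparrow\theta$ with $\xi'\neq\theta$. Then $O_\xi$ meets the support of $N(\x;\ell)$ for every $p$.
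\item Suppose that $\xi$ has distance at least $2n\|\rho\|$ from the boundary of the convex hull of $W\theta$. Then $O_\xi$ meets the support for all sufficiently large $|p|$.
\item There are $v,x\in W$ such that $e^{x\xi}$ occurs in $\cT_ve^\theta$ for all sufficiently large $|p|$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Identify $g\in W_a$ with $gA_0$. The dominant alcoves are then the minimal representatives of $W\backslash W_a$. By the subword property, the alcove $B\neq A_\theta$ of Corollary \ref{cor:exists} is below $A_\theta$ in the Bruhat order. By the chain property \cite[Theorem 2.5.5]{BB}, it is Bruhat-below a dominant alcove $s_{\beta,k}A_\theta$ with $0<k<\lang\theta,\beta\rang$. The subword property and \eqref{eq:below} give $B\leq s_{\beta,k}A_\theta$. Hence
\[
\xi\uparrow s_{\beta,k}\theta\uparrow\eta_\beta\uparrow\eta,
\]
where $\eta$ is the dominant conjugate of $\eta_\beta$. By Lemma \ref{lem:first}(b), $\eta\neq\theta$ and $O_\eta$ meets the support. So $\eta\uparrow\theta$ by Theorem \ref{thm:link}, and $\xi=\eta$ by maximality.

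(b) Write $\theta=\theta_0+\theta_1$, where $\theta_1$ is a dominant weight of $R$ and $0<\lang\theta_0,\beta_i\rang\leq1$ for all $i$. Then $\|\theta_0\|\leq n\|\rho\|$. By \eqref{eq:T}, each $c_\mu$ is a polynomial in $u$. At $u=0$, the operator $1+T_i$ acts on the vectors $[\theta_0+\nu]$, $\nu\in\theta_1+\Lambda'$, as the Demazure operator in $\nu$. So $\sum_wT_w$ becomes the Demazure operator of $w_0$. By the Demazure character formula, the constant term of $c_{\theta_0+\nu}$ is the multiplicity of $\nu$ in the representation of type $R$ with highest weight $\theta_1$.

Some $\mu\in W\xi$ lies in $\theta+\Lambda'$. The convex hull of $W\theta$ is the Minkowski sum of those of $W\theta_0$ and $W\theta_1$, and it contains the ball of radius $2\|\theta_0\|$ about $\mu$. Comparing support functions, we see that $\mu-\theta_0$ lies in the convex hull of $W\theta_1$. Its multiplicity is therefore positive, and $c_\mu$ is a nonzero polynomial.

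(c) Let the gallery of Corollary \ref{cor:exists} run from $vA_0$ to $xB$. By Proposition \ref{prop:gal}, the coefficient of $[x\xi]$ in $T_v[\theta]$ is $u^{l(v)}$ times a nonempty sum of terms $z^f(-u)^h$. Each such term is positive for real $u<-1$. So the coefficient is a nonzero polynomial in $u$, and it has only finitely many zeros.
\end{proof}

Finally, the regularity hypothesis cannot be removed from Theorem \ref{thm:main}.

\begin{ex}\label{ex:fail}
Let $\Phi=A_2$, $n=1$, and $\ell=(2,2)$. Then $0\uparrow\theta=3\rho$, and $O_0$ is a single point. Put $t=1/|p|$. For $n=1$, the Weyl character formula turns \eqref{eq:def} into
\[
e^\theta N(\x;\ell)=\chi_{2\rho}\;e^\rho\prod_{\alpha>0}(1-te^{-\alpha}).
\]
In the character $\chi_{2\rho}$, the weight $0$ has multiplicity three and each root has multiplicity two. Therefore
\[
c_0=2(1-2t+2t^2-t^3)+3(t^2-t)=(1-t)(2-t)(1-2t).
\]
So $O_0$ meets the support when $|p|>2$, and it does not when $|p|=2$.
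\end{ex}

\end{document}
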